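# Exact limits set by electron spin dissipation on Dynamic Nuclear Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low temperature Dynamic Nuclear Polarization (DNP) deteriorates at high radical concentration and improves when the electron relaxation time $T_{1e}$ is shortened. The existing explanations rest on mean field rate equations, on a postulated spin temperature, or on small or specially solvable spin systems. Here the two trends are derived as inequalities for the quantum master equation of any number of interacting electron spins, under a periodic microwave field of any strength and waveform. We first prove a trade-off between the final nuclear polarization and its build-up rate. We then show that, for large $\gamma T_{1e}$, the mean inverse temperature felt by the nuclei cannot exceed an explicit constant divided by $\sqrt{\gamma T_{1e}M}$, where $\gamma$ is the lattice dephasing rate and $M$ a dipolar second moment. When a spin temperature is established, the first limit is asymptotically attained. The second is approached within about 5% for equivalent sites at 3.35 T and 1.2 K. An exact interacting form of Borghini's relation and a microscopic expression for the dissipative spectral diffusion time are also obtained.

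## I. Introduction

DNP transfers the spin order of unpaired electrons to nuclei by microwave (MW) irradiation. Performed near 1 K and followed by dissolution, it supplies the hyperpolarized molecules used in metabolic imaging [1]. Under these conditions the transfer is commonly attributed to Thermal Mixing (TM), in which electrons and nuclei share a spin temperature [2–4].

Borghini's theory of TM [3] misses two observations. The steady polarization falls at high radical concentration $c$, although it builds up faster. It also rises strongly when gadolinium shortens $T_{1e}$. Colombo Serra, Filibian, Carretta, Rosso and Tedoldi [5] reproduced both effects by adding *dissipative spectral diffusion* (DSD), namely electron flip-flops that exchange energy with the lattice, to mean field rate equations. They solved the equations numerically, took the flip-flop rates proportional to $c^2$, and left a quantum derivation open.

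Much has been learned since. De Luca, Rosso and coworkers related the concentration dependence to thermalization and many-body localization. They used numerics for 12 electrons, a weak coupling expansion within the spin temperature ansatz, and a free fermion model [6–8]. Maimbourg *et al.* showed numerically that a local bath can destroy the spin temperature [9], and Epasto *et al.* mapped this breakdown experimentally [10]. Other descriptions use phenomenological spectral diffusion [11], few-level quantum models [12] or low temperature spin thermodynamics [13]. To our knowledge, none of these approaches gives a limit that holds for an interacting system of arbitrary size, with or without a spin temperature, and for every irradiation scheme.

This paper provides such limits. Section II defines the model. Section III presents the results and connects them with the rate equations of Ref. [5], and Section IV discusses their scope. The proofs are collected in Appendices A–D.

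## II. Theoretical Model

Consider $N$ electron spins 1/2, and write $Z_i=2S_i^z$ and $X_{ij}=S_i^+S_j^-+S_i^-S_j^+$. In the rotating frame, with $\hbar=1$,

$$
H(t)=-\sum_i\Delta_iS_i^z+\sum_{i<j}\left(J_{ij}X_{ij}+K_{ij}S_i^zS_j^z\right)+\sum_i\left(b_i(t)S_i^++b_i^*(t)S_i^-\right). \tag{1}
$$

The detunings $\Delta_i$ are arbitrary. The matrices $J$ and $K$ are real and symmetric with zero diagonal, and $K=-4J$ for dipolar coupling. The MW amplitudes $b_i(t)$ are bounded and share a period of any length. This covers continuous irradiation, frequency modulation and pulse sequences.

The model rests on three assumptions. *First*, the lattice acts on each electron separately:

$$
\mathcal D=\sum_i\left(\frac{1+P_0}{2T_{1e}}\mathcal L[S_i^+]+\frac{1-P_0}{2T_{1e}}\mathcal L[S_i^-]+\frac{\gamma}{2}\mathcal L[Z_i]\right). \tag{2}
$$

Here $\mathcal L[V]\rho=V\rho V^\dagger-\frac12\{V^\dagger V,\rho\}$, and $0<P_0<1$ is the thermal polarization. The rate $\gamma>0$ describes lattice-induced fluctuations of the Larmor frequencies. It does not include the dipolar contribution to the echo decay, which is contained in $H$. We set

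$$\kappa=\gamma T_{1e}.$$

*Second*, rates are resolved in frequency over a time window $g(s)$, which is real, smooth and rapidly decaying, with $\int g^2ds=1$. Let $U_s$ be the propagator of $H$ from $t$ to $t+s$, and let $\rho_s=U_s\rho(t)U_s^\dagger$. The electrons obey

$$
\dot\rho=-i[H(t),\rho]+\int ds\,g(s)^2\,U_s^\dagger\,\mathcal D(\rho_s)\,U_s . \tag{3}
$$

This is a coarse-grained master equation of the type derived in Ref. [14]. Physically, the window is long compared with the nuclear Larmor period and short compared with $1/\gamma$ and $T_{1e}$. Our bounds hold for every $g$. Very long windows give a secular equation, as used in Refs. [6,7]. The limit $g^2\to\delta$ gives the local, nonsecular Lindblad equation, as in Ref. [9].

We consider a periodic steady state of Eq. (3). An overline denotes the average over one period and, for quantities evaluated in $\rho_s$, over $s$ with weight $g^2$.

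*Third*, the nuclei are slow, passive probes with negligible leakage. This is the conclusion drawn in Ref. [5] from the insensitivity of the final polarization to $^{13}$C enrichment. A nucleus of Larmor frequency $\omega$, coupled through $Z_iI^x$, aligns and anti-aligns with golden rule rates. Averaged over the sample, these are proportional to $G(\omega)$ and $G(-\omega)$, where

$$
G(\omega)=\frac1{2\pi N}\sum_i\overline{\langle \tilde Z_i(\omega)^\dagger\tilde Z_i(\omega)\rangle},\qquad
\tilde Z_i(\omega)=\int ds\,g(s)e^{-i\omega s}\,U_s^\dagger Z_iU_s . \tag{4}
$$

The steady nuclear polarization and the build-up rate are therefore

$$
P_n(\omega)=\frac{G(\omega)-G(-\omega)}{W(\omega)},\qquad \frac1{T_{\rm pol}(\omega)}\propto W(\omega)=G(\omega)+G(-\omega). \tag{5}
$$

Parseval's identity gives $\int_0^\infty W\,d\omega=1$. Equation (5) is the many-body counterpart of the polarization formula of Ref. [5]. In the TM regime it reduces to $P_n=\tanh\beta\omega$, with the inverse spin temperature $\beta$ in time units. We do not assume this form unless we say so.

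## III. Analytical Results

Microwaves and dipolar interactions leave the entropy of the electrons unchanged. Dephasing raises it, and only spin-lattice relaxation can remove it. Whatever its correlations with the other spins, an electron of polarization $x$ removes entropy at a rate of at most $\varphi(x)/T_{1e}$, where

$$
\varphi(x)=(P_0-x)\operatorname{artanh}x,\qquad \Phi_*=\max_{|x|<1}\varphi(x).
$$

The lattice noise couples to the same operators $Z_i$ as the nuclei. A state able to polarize nuclei therefore also absorbs heat from the noise, and the resulting entropy must be removed.

**Result 1.** *For every $N$, every Hamiltonian (1) and every window,*

$$
\int_0^\infty d\omega\;W(\omega)\,P_n(\omega)\operatorname{artanh}P_n(\omega)\le\frac{\Phi_*}{\kappa}. \tag{6}
$$

*More generally, let $N_n$ nuclei, sharing one polarization through spin diffusion, be coupled by $\sum_{k,i}A_{ki}I_k^xZ_i$ with $A$ real. Then*

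$$
\int_0^\infty d\omega\,\frac{P_n\operatorname{artanh}P_n}{T_{\rm pol}}\le\frac{\pi N\|A\|^2}{2N_n}\,\frac{\Phi_*}{\kappa}, \tag{7}
$$

*where $\|\cdot\|$ is the operator norm.*

The right-hand side of Eq. (6) contains neither the dipolar couplings nor the MW field. Increasing the couplings moves the weight $W$ from $\omega\approx0$ to nuclear frequencies and accelerates the build-up. Equation (6) then lowers the largest polarization that can be sustained across those frequencies.

### A. Effect of electron concentration

To make the dependence on $c$ explicit, define

$$
m_1=\int_0^\infty\omega WP_n\,d\omega,\qquad m_2=\int_0^\infty\omega^2W\,d\omega-\int g'^2ds,\qquad \bar\beta=\frac{m_1}{m_2}. \tag{8}
$$

The subtraction removes the broadening due to the window. For long windows, $\bar\beta$ is the average of $P_n(\omega)/\omega$ with weight $\omega^2W$, and we call it the mean inverse temperature felt by the nuclei. Appendix B expresses $m_1$ and $m_2$ as equal-time averages. Through these expressions, Results 2 and 3 also hold exactly for the local Lindblad equation.

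The geometry enters through three numbers $M$, $d$ and $\Lambda$. Choose any symmetric weights and any $M>0$ such that

$$
0\le a_{ij}\le J_{ij}^2,\qquad \sum_ja_{ij}\le M,\qquad d\equiv1-\frac{1}{NM}\sum_{i,j}a_{ij}<1-P_0^2 .
$$

Two choices are useful:

- For equivalent sites, take $a_{ij}=J_{ij}^2$ and $M=M_2\equiv N^{-1}\sum_{i,j}J_{ij}^2$. Then $d=0$.
- In a glass, pair up a fraction $1-d$ of the radicals so that $|J_{ij}|\ge J_0$ within each pair. Take $a_{ij}=M=J_0^2$ on these pairs and zero elsewhere.

Finally, set $\Lambda=\|J\|$. For dipoles that keep a minimum distance, $\Lambda$ is bounded independently of $N$: replacing each dipole by a uniformly magnetized ball represents $J$ as a compression of the bounded demagnetizing operator.

**Result 2.** *Define*

$$
C_\pm=\max_{|x|<1}\frac{\varphi(x)}{1\mp x},\qquad C_d^2=\frac{C_++C_-}{2}+\frac{2d\,\Phi_*}{1-P_0^2-d},
$$

$$
\xi^2=\frac{8C_d^2}{(1-P_0^2-d)\,\kappa},\qquad \eta=\frac{\Lambda^2}{M}\left(\frac\xi2+\frac{\xi^2}{16}\right).
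$$

*If $\eta<1$, then for all detunings, all couplings $K$ and all MW waveforms,*

$$
|\bar\beta|\le\frac{C_d}{\sqrt{2(1-\eta)\,M\,\gamma T_{1e}}}. \tag{9}
$$

The correction $\eta$ vanishes as $\kappa^{-1/2}$. If the concentration is changed by rescaling all distances, then $J\propto c$ and $M\propto c^2$, while $d$ and $\eta$ stay fixed. The limit (9) then decreases as $1/c$, and no MW sequence can compensate for this decrease.

In the TM regime the bound extends to each nuclear species. Suppose that $P_n=\tanh\beta\omega$ with $\beta>0$, in the limit of a long window. Let $\Omega=m_2^{-1}\int_0^\infty\omega^3W\,d\omega$ be the width of the spectrum. The inequality $\tanh y\ge y/(1+y)$ and Jensen's inequality give $\bar\beta\ge\beta/(1+\beta\Omega)$. Denoting the right-hand side of Eq. (9) by $\beta_{\max}$, we obtain

$$
P_n(\omega_n)\le\tanh\frac{\beta_{\max}\,\omega_n}{1-\beta_{\max}\Omega}\qquad\text{whenever }\beta_{\max}\Omega<1 . \tag{10}
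$$

### B. Effect of gadolinium doping

As in Ref. [5], we represent gadolinium by a reduction of $T_{1e}$ alone. The limit (6) then grows as $1/T_{1e}$, and the limit (9) as $1/\sqrt{T_{1e}}$ while $\eta$ is small. For continuous irradiation, the role of $T_{1e}$ is fixed by an identity.

**Result 3.** *Let $H$ be time independent, with any MW amplitude, and let $\hat\Delta_j=\Delta_j-\frac12\sum_iK_{ij}Z_i$. Then*

$$
\frac1N\sum_j\overline{\langle\hat\Delta_j(P_0-Z_j)\rangle}=\left(\tfrac12+\gamma T_{1e}\right)\int_0^\infty\omega\,W P_n\,d\omega . \tag{11}
$$

*If also $\eta<1$, then, with $\Delta_{\rm rms}^2=N^{-1}\sum_i\Delta_i^2$,*

$$
|\bar\beta|\le\frac{(1+P_0)\left(\Delta_{\rm rms}+\|K\|/2\right)}{(1-\eta)(1-P_0^2-d)\,M\left(\frac12+\gamma T_{1e}\right)} . \tag{12}
$$

Borghini's relation corresponds to dropping $K$ and the right-hand side of Eq. (11). It then contains no $T_{1e}$, which explains its insensitivity to gadolinium. When the detunings dominate over $\|K\|$ and $\kappa\gg1$, the bound (12) scales as $1/(c^2T_{1e})$. The same combination $c^2T_{1e}$ governs the model of Ref. [5].

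It remains to see whether the limits can be reached. For this purpose only, we adopt the standard spin temperature description of saturation [2,4]. The MW term is negligible in $H$, the state is $\rho\propto e^{-2\beta H}$, the window is long, and $\beta$ is determined by the energy balance (11).

**Result 4.** *In the spin temperature description, fix $N$, $J\ne0$, $K$ and the differences $\Delta_i-\Delta_j$. For every $0<p<P_0$ and all large $\kappa$, the MW frequency can be chosen so that there is a steady state with*

$$
\int_0^\infty WP_n\operatorname{artanh}P_n\,d\omega\simeq\frac{\varphi(p)}{\kappa},\qquad
\bar\beta^2\simeq\beta^2\simeq\frac{\varphi(p)}{2(1-p^2)M_2\,\kappa}. \tag{13}
$$

*The relative errors are $O(\kappa^{-1/2})$.*

Choosing $p$ to maximize $\varphi$ attains Eq. (6), including its constant. Choosing $p$ to maximize $\varphi(p)/(1-p^2)$, with maximum $C^2$, gives $\beta\simeq C/\sqrt{2M_2\gamma T_{1e}}$. For equivalent sites this is the large-$\kappa$ form of Eq. (9), with $C$ in place of $C_0$.

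At 3.35 T and 1.2 K one has $P_0\approx0.954$. The one-variable maxima are then $\Phi_*\approx0.25$, $C_+\approx0.87$ and $C_-\approx0.17$, with

$$C_0\approx0.72,\qquad C\approx0.69 .$$

In this regime, no modulation, pulse sequence or departure from the spin temperature can raise $\bar\beta$ by more than about 5% above optimally tuned continuous saturation.

### C. Connection with the rate equations

Equation (3) contains DSD without any additional term. For an isolated, undriven pair and a long window, the dephasing in Eq. (2) induces transitions between the two eigenstates with $Z_i+Z_j=0$. Their rate is

$$\frac{4\gamma J_{ij}^2}{(\Delta_i-\Delta_j)^2+4J_{ij}^2}.$$

At large detuning this has the inverse square form used phenomenologically in Ref. [11].

Reference [5] instead uses packets of weights $f_i$ and spacing $\delta\omega$, with DSD between neighbouring packets. Requiring the same heating for a spin temperature profile of small slope gives (Appendix D)

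$$
\frac1{T_{\rm DSD}}=\frac{2\gamma M_2}{\delta\omega^2\sum_if_if_{i+1}} . \tag{14}
$$

The $c^2$ law assumed in Ref. [5] thus holds when all distances scale as $c^{-1/3}$. For dilute random radicals with a fixed distance of closest approach, $M_2$ is instead linear in $c$.

The decline found numerically in Ref. [5] can also be proved within the packet model, directly at the Larmor frequency $\omega_n=n\,\delta\omega$. Let $i_0$ be the saturated packet. Let $F_k$ be the total weight of the packets separated from $i_0$ by the bond $(k,k+1)$, and set

$$
e_k=f_kf_{k+1},\quad w_k=\sum_{i\le k<i+n}f_if_{i+n},\quad R_0=\sum_k\frac{F_k^2}{e_k},\quad R_n=\sum_k\frac{w_k^2}{e_k},\quad \zeta=\frac{P_0T_{\rm DSD}}{T_{1e}} .
$$

**Result 5.** *For every conservative spectral diffusion time $T_{\rm CSD}$, every steady state of the packet equations satisfies*

$$
|P_n|\le\frac{\zeta\sqrt{R_0R_n}}{\sum_if_if_{i+n}-\zeta R_0\max_if_i}, \tag{15}
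$$

*provided that the denominator is positive. The linear order in $\zeta$ cannot be improved.*

## IV. Discussion and conclusion

The aim of this work was to establish whether the dissipative picture of Ref. [5] survives once the mean field approximation and the spin temperature hypothesis are removed. The conclusions are the following.

- Fast build-up and high polarization compete for one entropy budget, at most $\Phi_*/T_{1e}$ per electron.
- For strong dissipation, the mean inverse temperature is limited by a constant times $1/(c\sqrt{T_{1e}})$, for every system size and irradiation scheme.
- DSD arises from local lattice noise acting on dipolar coupled spins, and its strength is set by $\gamma M_2$.

Several ingredients are standard. These are the entropy balance of Lindblad equations [15], the log-sum estimate behind the energy-entropy inequalities [16], and Lieb's concavity theorem [17]. Bounds of currents and correlation spectra by entropy production are known in stochastic thermodynamics [18,19], and Result 1 belongs to that family. Energy balance has long been used to fix a spin temperature [2–4,7], and Result 4 applies it to test sharpness. The new step behind Result 2 is a lower bound on the flip-flop activity $m_2$ in an arbitrary driven steady state. It turns a relation between unknown quantities into an explicit limit.

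The results have definite limits of validity. Without a spin temperature, Results 1–3 constrain frequency averages and do not exclude a high polarization in a narrow band. Result 2 requires $\kappa$ large enough that $\eta<1$. Result 4 assumes a spin temperature and saturation at a detuning that grows as $\sqrt\kappa$, which may demand a large MW power. We have taken the lattice noise to be flat across the ESR linewidth and have not fitted $\gamma$ to any sample. Finally, we have not derived $T_{\rm CSD}$, nor the loss of polarization at low concentration, where localization intervenes [6–8].

## Appendix A: Entropy balance

The periodic state has full rank. Indeed, a Lindblad evolution cannot lower the rank in finite time, so the rank is constant along a periodic orbit. The support must then be invariant under all jump operators, and these generate the full matrix algebra because $P_0<1$.

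In the eigenbasis of a state $\rho=\sum_nr_n|n\rangle\langle n|$, define

$$
\mathcal S(V)=-{\rm Tr}\big[(\mathcal L[V]\rho)\ln\rho\big]=\sum_{m,n}|V_{mn}|^2\,r_n\ln\frac{r_n}{r_m}.
$$

This is a quadratic form in $V$. For Hermitian $V$ it equals $\frac12\sum|V_{mn}|^2(r_n-r_m)\ln(r_n/r_m)$ and is nonnegative. The log-sum inequality gives

$$
\mathcal S(V)\ge\langle V^\dagger V\rangle\ln\frac{\langle V^\dagger V\rangle}{\langle VV^\dagger\rangle}. \tag{A1}
$$

In the state $\rho_s$, set

$$
\epsilon_i=\tfrac12\mathcal S(Z_i),\qquad \Phi_i=-\tfrac{1+P_0}{2}\mathcal S(S_i^+)-\tfrac{1-P_0}{2}\mathcal S(S_i^-).
$$

Write $\epsilon=N^{-1}\sum_i\overline{\epsilon_i}$ and $\Phi=N^{-1}\sum_i\overline{\Phi_i}$. Since $\langle S_i^\mp S_i^\pm\rangle=(1\mp\langle Z_i\rangle)/2$, Eq. (A1) yields $\Phi_i\le\varphi(\langle Z_i\rangle)\le\Phi_*$.

By Eq. (3), the von Neumann entropy changes at the rate $\int ds\,g^2\sum_i(\gamma\epsilon_i-\Phi_i/T_{1e})$. Its change over a period is zero, so

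$$
0\le\kappa\epsilon=\Phi\le\Phi_* . \tag{A2}
$$

*Proof of Result 1.* The value of $\mathcal S(Z_i)$ in $\rho_s$ equals that of $\mathcal S(U_s^\dagger Z_iU_s)$ in $\rho(t)$. Parseval's identity, applied to each matrix element, gives

$$
2\epsilon=\frac1N\sum_i\int\frac{d\omega}{2\pi}\,\overline{\mathcal S(\tilde Z_i(\omega))}.
$$

Now use Eq. (A1) with $\tilde Z_i(\omega)^\dagger=\tilde Z_i(-\omega)$. Then apply the log-sum inequality again to the averages over $i$ and $t$. This gives

$$
2\epsilon\ge\int_{-\infty}^\infty G(\omega)\ln\frac{G(\omega)}{G(-\omega)}\,d\omega=2\int_0^\infty WP_n\operatorname{artanh}P_n\,d\omega .
$$

Together with Eq. (A2), this proves Eq. (6).

For general hyperfine couplings, let $B_k=\sum_iA_{ki}Z_i$. The two nuclear rates are $(4N_n)^{-1}\sum_k\overline{\langle\tilde B_k(\pm\omega)^\dagger\tilde B_k(\pm\omega)\rangle}$, and their sum is $1/T_{\rm pol}$. The same steps bound the left-hand side of Eq. (7) by $(\pi/4N_n)\sum_k\overline{\mathcal S(B_k)}$. Since $\mathcal S$ is a nonnegative quadratic form on Hermitian operators, $\sum_k\mathcal S(B_k)\le\|A\|^2\sum_i\mathcal S(Z_i)$. Equation (7) follows. ∎

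## Appendix B: Derivation of the concentration bound

*Moments.* Let $O_i=\sum_jJ_{ij}X_{ij}+b_iS_i^++b_i^*S_i^-$ be the part of $H$ that anticommutes with $Z_i$. Then $[H,Z_i]=2O_iZ_i$.

Multiplying $\tilde Z_i$ by $\omega$ corresponds to applying $-i\,d/ds$ to $g\,U_s^\dagger Z_iU_s$. We use Parseval's identity together with $\int gg'ds=0$, $Z_i[H,Z_i]=-2O_i$ and $\{Z_i,[H,Z_i]\}=0$. The result is

$$
m_1=-\frac2N\sum_i\overline{\langle O_i\rangle},\qquad m_2=\frac4N\sum_i\overline{\langle O_i^2\rangle}, \tag{B1}
$$

where $O_i$ is taken at time $t+s$ and the state is $\rho_s$.

*Coherences.* If $V$ is Hermitian and anticommutes with $Z_j$, then

$$
\langle V\rangle^2\le\epsilon_j\langle V^2\rangle . \tag{B2}
$$

To see this, note that $V'=iVZ_j$ is Hermitian, with $V'^2=V^2$ and $[Z_j,V']=-2iV$. By the Cauchy–Schwarz inequality,

$$
4\langle V\rangle^2=\Big|\sum_{m,n}(r_n-r_m)(Z_j)_{nm}V'_{mn}\Big|^2\le2\langle V^2\rangle\sum_{m,n}|(Z_j)_{mn}|^2\frac{(r_n-r_m)^2}{r_n+r_m}.
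$$

Because $(a-b)^2/(a+b)\le\frac12(a-b)\ln(a/b)$, the last sum is at most $\mathcal S(Z_j)=2\epsilon_j$. This proves Eq. (B2).

Taking $V=O_i$ and applying the Cauchy–Schwarz inequality to the averages gives

$$
m_1^2\le\epsilon\,m_2 . \tag{B3}
$$

*Lower bound on $m_2$.* Let $\Pi_{ij}=(1-Z_iZ_j)/2$ be the projector on antiparallel spins, and set $\Pi=(NM)^{-1}\sum_{i,j}a_{ij}\overline{\langle\Pi_{ij}\rangle}$. For distinct $i,j,k$,

$$X_{ij}^2=\Pi_{ij},\qquad \{X_{ij},X_{ik}\}=X_{jk},\qquad \{X_{ij},S_i^\pm\}=S_j^\pm .$$

Denoting by $Q$ the off-diagonal part of the matrix $J^2$, we obtain

$$
\sum_i\langle O_i^2\rangle=\sum_{i,j}J_{ij}^2\langle\Pi_{ij}\rangle+\sum_{j<k}Q_{jk}\langle X_{jk}\rangle+\sum_i\Big(|b_i|^2+2\,{\rm Re}\,b_i\sum_jJ_{ij}\langle S_j^+\rangle\Big).
$$

Completing the square shows that the last sum is at least $-\Lambda^2\sum_j|\langle S_j^+\rangle|^2$. Equation (B2), applied to a transverse spin component, gives $|\langle S_j^+\rangle|^2\le\epsilon_j/4$.

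The middle sum equals $\frac12\sum_j\langle V_j\rangle$, with $V_j=S_j^+L_j+S_j^-L_j^\dagger$ and $L_j=\sum_kQ_{jk}S_k^-$. The operator $V_j$ anticommutes with $Z_j$ and satisfies $V_j^2\le\{L_j,L_j^\dagger\}$. Both $J^2$ and its diagonal lie between $0$ and $\Lambda^2$, so $\|Q\|\le\Lambda^2$. Hence

$$
\sum_j\langle V_j^2\rangle\le\|Q\|^2\sum_k\langle\{S_k^-,S_k^+\}\rangle\le N\Lambda^4 .
$$

By Eq. (B2), the averaged middle sum has modulus at most $\frac12N\Lambda^2\sqrt\epsilon$. Altogether,

$$
m_2\ge4M\Pi-\Lambda^2\left(2\sqrt\epsilon+\epsilon\right). \tag{B4}
$$

*Entropy removal requires antiparallel pairs.* Lieb's theorem [17] states that $\rho\mapsto{\rm Tr}(V^\dagger\rho^\alpha V\rho^{1-\alpha})$ is concave for $0\le\alpha\le1$. At $\alpha=0$ this function is linear in $\rho$, and its derivative with respect to $\alpha$ is $-\mathcal S(V)$. Therefore $\Phi_i$ is concave in $\rho$.

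For $j\ne i$, $\Phi_i$ is also invariant under $\rho\to Z_j\rho Z_j$. It can therefore only increase when $\rho$ is replaced by $(\rho+Z_j\rho Z_j)/2$. Applying Eq. (A1) within each of the two blocks of this state gives

$$
\Phi_i\le\sum_{z=\pm1}q_z\,\varphi(x_z). \tag{B5}
$$

Here $q_z$ is the probability that $Z_j=z$, and $x_z$ is the conditional polarization of spin $i$.

Add Eq. (B5) to the same inequality with $i$ and $j$ exchanged. Each of the four terms links an antiparallel configuration, of probability $r$, to $\uparrow\uparrow$ or to $\downarrow\downarrow$. In the first case $q_z=2r/(1-x_z)$, and the term is at most $2rC_+$. In the second case $q_z=2r/(1+x_z)$, and the term is at most $2rC_-$. Each antiparallel configuration occurs once in each role, so

$$
\Phi_i+\Phi_j\le2(C_++C_-)\langle\Pi_{ij}\rangle . \tag{B6}
$$

A second estimate follows from

$$\varphi(x)\le\lambda(P_0^2-x^2),\qquad \lambda=\frac{\operatorname{artanh}P_0}{2P_0}.$$

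This inequality says that $\operatorname{artanh}x-\lambda(P_0+x)$ has the sign of $x-P_0$. That is immediate for $-P_0\le x\le0$. Elsewhere it follows by comparing $\operatorname{artanh}x$ with $2\lambda x$, since $\operatorname{artanh}(x)/x$ increases with $|x|$.

The mean conditional variance $\sum_zq_z(1-x_z^2)$ cannot exceed $\langle(Z_i-Z_j)^2\rangle=4\langle\Pi_{ij}\rangle$. Equation (B5) thus gives

$$
\Phi_i\le\lambda\left(4\langle\Pi_{ij}\rangle-1+P_0^2\right),\qquad \Phi_i\le\lambda P_0^2 . \tag{B7}
$$

*Proof of Result 2.* Decompose

$$
\sum_i\Phi_i=\sum_{i<j}\frac{a_{ij}}{M}(\Phi_i+\Phi_j)+\sum_i\Big(1-\sum_j\frac{a_{ij}}M\Big)\Phi_i .
$$

The coefficients in the last sum are nonnegative and add up to $Nd$. Equation (B7) gives $\Phi\le\lambda(4\Pi-1+P_0^2+d)$. Since $\Phi\ge0$,

$$\Pi\ge\Pi_0\equiv(1-P_0^2-d)/4 .$$

Equation (B6) then gives $\Phi\le(C_++C_-)\Pi+d\,\Phi_*\le2C_d^2\,\Pi$. By Eq. (A2),

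$$
\epsilon\le2C_d^2\,\Pi/\kappa=\xi^2\,\Pi_0\Pi . \tag{B8}
$$

In particular, $\sqrt\epsilon\le\xi\Pi$ and $\epsilon\le\xi^2\Pi/4$. Equation (B4) becomes

$$
m_2\ge4M\Pi(1-\eta)\ge M(1-P_0^2-d)(1-\eta). \tag{B9}
$$

By Eq. (B3), $\bar\beta^2\le\epsilon/m_2$. Inserting Eq. (B8) and the first inequality of Eq. (B9), the factor $\Pi$ cancels and Eq. (9) follows. ∎

## Appendix C: Energy balance

*Proof of Result 3.* The terms of $H$ that contain spin $j$ are $O_j-\frac12\hat\Delta_jZ_j$. The adjoint of the $j$-th term of Eq. (2) sends $Z_j$ to $(P_0-Z_j)/T_{1e}$. It multiplies $S_j^\pm$ by $-[\gamma+1/(2T_{1e})]$. For constant $H$, the propagator $U_s$ commutes with $H$, and stationarity of $\langle H\rangle$ reads

$$
\sum_j\left[\Big(\gamma+\frac1{2T_{1e}}\Big)\overline{\langle O_j\rangle}+\frac{\overline{\langle\hat\Delta_j(P_0-Z_j)\rangle}}{2T_{1e}}\right]=0 .
$$

With Eq. (B1), this is Eq. (11).

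In every configuration of the $Z_i$ one has $(N^{-1}\sum_j\hat\Delta_j^2)^{1/2}\le\Delta_{\rm rms}+\|K\|/2$ and $|P_0-Z_j|\le1+P_0$. The product of these two bounds controls the left-hand side of Eq. (11). Combining it with Eq. (B9) gives Eq. (12). ∎

*Proof of Result 4.* Put $h=\operatorname{artanh}p$ and $\Delta_i=\delta_i+h/\beta$, with fixed $\delta_i$. Then $\rho\propto\exp(h\sum_iZ_i-2\beta H')$, where $H'$ is independent of $\beta$ and commutes with $\sum_iZ_i$.

As $\beta\to0$, this state tends to the product state of polarization $p$, with error $O(\beta)$. The left-hand side of Eq. (11) is therefore $[\varphi(p)+O(\beta)]/\beta$. Likewise, $m_2=2M_2(1-p^2)+O(\beta)$.

In a Gibbs state $P_n=\tanh\beta\omega$, and $W$ is supported on the Bohr frequencies of $H'$. Hence $m_1=\beta m_2[1+O(\beta^2)]$. Equation (11) becomes

$$
\frac12+\kappa=\frac{\varphi(p)}{2M_2(1-p^2)\beta^2}\,[1+O(\beta)] .
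$$

The right-hand side is continuous and diverges as $\beta\to0^+$. A solution with $\beta=O(\kappa^{-1/2})$ therefore exists for all large $\kappa$, and it satisfies the second relation of Eq. (13). The first relation follows from $\int_0^\infty WP_n\operatorname{artanh}P_n\,d\omega=\beta m_1$. ∎

## Appendix D: Rate equation system

Take $f_i>0$ for $1\le i\le N_p$ and $f_i=0$ otherwise. In the model of Ref. [5], the packet polarizations satisfy $p_{i_0}=0$ and, at steady state for $i\ne i_0$,

$$
0=\frac{f_i(P_0-p_i)}{T_{1e}}+\frac{e_{i-1}(p_{i-1}-p_i)+e_i(p_{i+1}-p_i)}{T_{\rm DSD}}+\frac{2Y_i-Y_{i-1}-Y_{i+1}}{8T_{\rm CSD}}, \tag{D1}
$$

$$
Y_i=f_{i-1}f_i^2f_{i+1}\left[(p_{i-1}+p_{i+1})(1+p_i^2)-2p_i(1+p_{i-1}p_{i+1})\right].
$$

The nuclear polarization is

$$
P_n=\frac{\sum_if_if_{i+n}(p_i-p_{i+n})}{\sum_if_if_{i+n}(1-p_ip_{i+n})}. \tag{D2}
$$

*Derivation of Eq. (14).* The DSD term raises the energy per electron, $-\frac12\sum_if_i\omega_ip_i$, at the rate $\delta\omega\sum_ke_k(p_{k+1}-p_k)/(2T_{\rm DSD})$. For a spin temperature profile of small slope, $p_{k+1}-p_k\simeq\beta(1-p^2)\delta\omega$. In the quantum model, dephasing raises the energy per electron at the rate $\gamma m_1/2\simeq\gamma\beta M_2(1-p^2)$, by Appendix C. Equating the two rates gives Eq. (14), independently of $p$.

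*Proof of Result 5.* At $p_i=\pm1$ the right-hand side of Eq. (D1) points strictly into the interval $[-1,1]$. Thus $h_i=\operatorname{artanh}p_i$ is finite at steady state, and $h_{i_0}=0$.

By the addition formula for $\tanh$, $Y_i$ is a nonnegative multiple of $\tanh(h_{i-1}+h_{i+1})-\tanh2h_i$. Multiply Eq. (D1) by $h_i$ and sum over $i$. The conservative term contributes $\sum_iY_i(2h_i-h_{i-1}-h_{i+1})/(8T_{\rm CSD})\le0$.

Set $y^2=\sum_ke_k(p_{k+1}-p_k)^2$. Since $\operatorname{artanh}$ has slope at least 1, we obtain

$$
y^2\le\frac{T_{\rm DSD}}{T_{1e}}\sum_if_i\,\varphi(p_i)\le\zeta\sum_if_i|p_i| .
$$

The last step uses $\varphi(x)\le0$ for $x\le0$, and $\varphi(x)\le P_0(1-x)\operatorname{artanh}x\le P_0x$ for $x\ge0$.

Summing the increments from $i_0$ gives $\sum_if_i|p_i|\le\sum_kF_k|p_{k+1}-p_k|\le\sqrt{R_0}\,y$. Therefore

$$y\le\zeta\sqrt{R_0},\qquad \sum_if_i|p_i|\le\zeta R_0 .$$

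The numerator of Eq. (D2) has modulus $|\sum_kw_k(p_{k+1}-p_k)|\le\sqrt{R_n}\,y$. Its denominator is at least $\sum_if_if_{i+n}-\zeta R_0\max_if_i$. This proves Eq. (15).

Finally, take $1/T_{\rm CSD}=0$ and $i_0=1$. Summing Eq. (D1) over $i>k$ gives $e_k(p_{k+1}-p_k)=\zeta F_k+O(\zeta^2)$. All increments then have the same sign, and $|P_n|$ is exactly of order $\zeta$. ∎

## References

1. J. H. Ardenkjær-Larsen *et al.*, Proc. Natl. Acad. Sci. USA **100**, 10158 (2003).
2. A. G. Redfield, Phys. Rev. **98**, 1787 (1955).
3. M. Borghini, Phys. Rev. Lett. **20**, 419 (1968).
4. A. Abragam and M. Goldman, Rep. Prog. Phys. **41**, 395 (1978).
5. S. Colombo Serra, M. Filibian, P. Carretta, A. Rosso and F. Tedoldi, arXiv:1305.7324.
6. A. De Luca and A. Rosso, arXiv:1503.08181.
7. A. De Luca, I. Rodríguez-Arias, M. Müller and A. Rosso, arXiv:1602.01931.
8. I. Rodríguez-Arias, M. Müller, A. Rosso and A. De Luca, arXiv:1703.05416.
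9. T. Maimbourg, D. M. Basko, M. Holzmann and A. Rosso, arXiv:2009.11784.
10. L. M. Epasto, T. Maimbourg, A. Rosso and D. Kurzbach, arXiv:2401.08270.
11. Y. Hovav, I. Kaminker, D. Shimon, A. Feintuch, D. Goldfarb and S. Vega, Phys. Chem. Chem. Phys. **17**, 226 (2015).
12. A. Karabanov *et al.*, Phys. Chem. Chem. Phys. **18**, 30093 (2016).
13. W. Th. Wenckebach, J. Magn. Reson. **277**, 68 (2017).
14. E. Mozgunov and D. Lidar, arXiv:1908.01095.
15. H. Spohn, J. Math. Phys. **19**, 1227 (1978).
16. G. L. Sewell, Commun. Math. Phys. **55**, 53 (1977); M. Fannes and A. Verbeure, *ibid.* **55**, 125 (1977).
17. E. H. Lieb, Adv. Math. **11**, 267 (1973).
18. N. Shiraishi and K. Saito, arXiv:1806.09389; T. Van Vu, V. T. Vo and K. Saito, arXiv:2305.18000.
19. A. Dechant, arXiv:2306.00417; J. Gu, arXiv:2604.20362.
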